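\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}{\tau_\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptionA}{Assumption}
\renewcommand{\theassumptionA}{A\arabic{assumptionA}}
\newtheorem{assumptionH}{Assumption}
\renewcommand{\theassumptionH}{H}
\newtheorem{assumptionB}{Assumption}
\renewcommand{\theassumptionB}{B}

\title{Quasi-stationary distribution and boundary Harnack inequality\\ for kinetic SDEs with measurable coefficients}
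\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study kinetic SDEs with measurable coefficients, absorbed when the position leaves an open set. Under a Lyapunov condition, we prove exponential convergence to a quasi-stationary distribution without any regularity of the coefficients or of the boundary. In bounded domains of class $C^{0,\alpha}$ with $\alpha\ge3/7$, we then prove a Harnack inequality which holds up to the boundary and for all velocities. It makes the convergence uniform in the initial condition, a property previously known in dimension one. The exponent $3/7$ is optimal: for every $\alpha<3/7$, uniform convergence fails for some $C^{0,\alpha}$ domain in some dimension.
\end{abstract}

\section{Introduction}

The positions $q_t$ and velocities $p_t$ of a molecular system in contact with a heat bath are commonly described by a kinetic SDE in $\R^{2d}$,
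\begin{equation}\label{eq:sde}
\dd q_t=p_t\,\dd t,\qquad \dd p_t=F(q_t,p_t)\,\dd t+\sigma(q_t,p_t)\,\dd B_t .
\end{equation}
The basic example is the Langevin process, where $\sigma$ is constant and $F$ is the sum of a force depending on $q$ and a linear friction. A metastable state is specified by an open set $\cO\subset\R^d$ of positions. Write $X_t=(q_t,p_t)$, and let $\tp$ be the exit time from the cylinder $D=\cO\times\R^d$. The local equilibrium in the state is a \emph{quasi-stationary distribution} (QSD), that is, a probability measure $\mu$ on $D$ with
\[
\Prob_\mu(X_t\in\cdot\mid t<\tp)=\mu\qquad\text{for all }t>0 .
\]
Algorithms which accelerate the exit from $D$ first wait for the conditioned law to be close to $\mu$ \cite{LLLP}. One therefore needs $\mu$ to exist and to be unique, and one would like the waiting time not to depend on the starting point.

Existence, uniqueness and convergence were obtained by spectral methods in \cite{LRR,GNW,GLNW}. Champagnat, Leli\`evre, Ramil, Reygner and Villemonais \cite{CLRRV} derive them from an interior Harnack inequality and the criteria of \cite{CV}, for measurable $F$, H\"older continuous $\sigma$ and a Lebesgue-null boundary. In all these results the bound on the distance to $\mu$ depends on the initial condition, and it degenerates near the boundary and at large velocities. Uniform convergence was proved for the Langevin process in an interval, so for $d=1$, by Ramil \cite{Ramil} and Tough \cite{Tough}. To our knowledge it was open for $d\ge2$, even for the Langevin process in a ball.

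Two recent developments on the PDE side are relevant. The interior Harnack inequality for kinetic equations in non-divergence form is now known for measurable coefficients: see Hao and Zhang \cite{HZ}, and the account by Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu \cite{LMM} of a proof found by the AI model GPT-6 Astra. At the boundary, Kim and Weidner \cite{KW} compare local solutions of divergence-form equations with H\"older coefficients in smooth domains. Their comparison excludes one boundary layer, in which it is false for local solutions, and they raise the question of Lipschitz domains.

The aim of this article is to strengthen both main theorems of \cite{CLRRV}. We first remove their regularity assumptions, building on \cite{HZ,LMM}. Our main contribution is then to extend the Harnack inequality for the absorbed semigroup from compact sets to the whole of a bounded-in-position cylinder, in any dimension, and to find the optimal H\"older exponent of the boundary for this extension. The elliptic models for these results are due to Bass and Burdzy, who found the critical exponents $1/3$ for conditioned lifetimes in twisted H\"older domains \cite{BB92} and $1/2$ for the boundary Harnack principle in non-divergence form \cite{BB94}.

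The results are stated in Section~\ref{s:main}. Section~\ref{s:int} contains the interior estimates, Section~\ref{s:qsd} the construction of the QSD, Section~\ref{s:bdry} the estimates up to the boundary, and Section~\ref{s:ex} the counterexamples.

\section{Main results}\label{s:main}

Throughout, $\cO\subset\R^d$ is nonempty, open and connected. We set $a=\sigma\sigma^T$ and $\cL=p\cdot\nabla_q+F\cdot\nabla_p+\frac12a:\nabla_p^2$. Euclidean balls are written $\mathrm B(q,r)$, and $|\Gamma|$ is the Lebesgue measure of a set $\Gamma$. The constants $c,C>0$ may change from line to line.

\subsection{Harnack inequality for measurable coefficients}

\begin{assumptionA}[Coefficients]\label{A1}
$F$ and $\sigma$ are Borel on $D$, and $F$, $a$, $a^{-1}$ are bounded on bounded subsets of $D$.
\end{assumptionA}

\begin{assumptionA}[Markov solution]\label{A2}
$(\Prob_x)_{x\in D}$ is a strong Markov family on $D$, whose lifetime $\tp$ is the limit of the exit times from the compact subsets of $D$. Under $\Prob_x$, $X$ is a weak solution to \eqref{eq:sde} on $[0,\tp)$ started from $x$.
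\end{assumptionA}

These assumptions are in force in the whole article, and they hold in the setting of \cite{CLRRV}. We assume neither uniqueness in law nor the existence of a transition density, so the results apply to every strong Markov selection. Set $P_tf(x)=\E_x[f(X_t);\,t<\tp]$.

\begin{theorem}[Interior Harnack inequality]\label{thm:int}
Let $K\subset D$ be compact, $\epsilon>0$ and $0<T_1\le T_2$. There is $C$ such that, for all Borel $f\ge0$, $t\ge\epsilon$ and $T\in[T_1,T_2]$,
\[
\sup_KP_tf\le C\inf_KP_{t+T}f .
\]
Moreover, $P_t\one_A>0$ on $D$ if $t>0$ and $A$ has nonempty interior.
\end{theorem}

This is a probabilistic form of the inequality of \cite{HZ,LMM}, and we claim no novelty for its analytic content. We prove it because we need it for arbitrary Markov solutions, and because the intermediate estimates are used later.

\subsection{Lyapunov condition and QSD}

For a compact $K\subset D$ with nonempty interior, the limit
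\[
\lambda_0=-\lim_{n\to\infty}\tfrac1n\log P_n\one_K(x)\in[0,\infty)
\]
exists and depends neither on $K$ nor on $x$ (see Section~\ref{s:qsd}).

\begin{assumptionH}[Lyapunov function]\label{H}
There are $\lambda>\lambda_0$, $c_\phi>0$, a bounded Borel set $D_0\subset D$ and $\phi:D\to[1,\infty)$, of class $C^1$ in $q$ and $C^2$ in $p$, such that $\cL\phi\le-\lambda\phi+c_\phi\one_{D_0}$.
\end{assumptionH}

\begin{theorem}[QSD]\label{thm:qsd}
Under Assumption~\ref{H}, there is a unique QSD $\mu$ with $\mu(\phi)<\infty$. There are $C,\beta>0$ and a function $0<\varphi\le C\phi$, locally bounded away from $0$, such that $P_t\varphi=e^{-\lambda_0t}\varphi$, $\mu P_t=e^{-\lambda_0t}\mu$ and, for all $t\ge0$ and Borel $f$ with $|f|\le\phi$,
\begin{equation}\label{eq:gap}
\big|e^{\lambda_0t}P_tf-\varphi\,\mu(f)\big|\le Ce^{-\beta t}\phi .
\end{equation}
\end{theorem}

\begin{remark}
The QSD theorem of \cite{CLRRV} gives \eqref{eq:gap} with the weights $\phi^{1/r}$, $1<r<\lambda/\lambda_0$. By concavity these functions satisfy Assumption~\ref{H}, so Theorem~\ref{thm:qsd} contains that result and adds the endpoint $r=1$.
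\end{remark}

\subsection{Harnack inequality up to the boundary}

\begin{assumptionB}[Bounded domain]\label{B}
There are $L,\kappa>0$ and $\Lambda\ge1$ with $\kappa L<1$ such that $\cO\subset\mathrm B(0,L)$ and, on $D$,
\[
\Lambda^{-1}I\le a\le\Lambda I,\qquad |F(q,p)|\le\Lambda+\kappa|p|^2 .
\]
\end{assumptionB}

Any force with $\sup_q|F(q,p)|=o(|p|^2)$ at infinity is allowed, in particular the linearly growing forces of \cite{CLRRV}. Under Assumption~\ref{B}, Assumption~\ref{H} holds with a bounded $\phi$ (Section~\ref{ss:vel}). Hence $\varphi$ is bounded and $\mu$ is the only QSD.

We say that $\cO$ is of class $C^{0,\alpha}$ if, near each boundary point and in suitable orthonormal coordinates, it is the region above the graph of an $\alpha$-H\"older function. Our main result is the following.

\begin{theorem}[Boundary Harnack inequality and uniform convergence]\label{thm:bdry}
Let Assumption~\ref{B} hold, and let $\cO$ be of class $C^{0,\alpha}$ with $\alpha\ge3/7$. There are $C,\beta>0$ and $\eta\ge3$ such that, for all $x\in D$ and all Borel $A\subset D$,
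\begin{align}
e^{-Ct^{-\eta}}\varphi(x)\mu(A)\le P_t\one_A(x)&\le e^{Ct^{-\eta}}\varphi(x)\mu(A),&&0<t\le1,\label{eq:two}\\
\big|e^{\lambda_0t}P_t\one_A(x)-\varphi(x)\mu(A)\big|&\le Ce^{-\beta t}\varphi(x)\mu(A),&&t\ge1.\label{eq:rel}
\end{align}
Consequently, for every probability measure $\nu$ on $D$ and every $t\ge1$,
\begin{equation}\label{eq:unif}
\big|\Prob_\nu(X_t\in A\mid t<\tp)-\mu(A)\big|\le Ce^{-\beta t}\mu(A).
\end{equation}
If $\alpha\ge1/2$, in particular if $\cO$ is Lipschitz, one can take $\eta=3$.
\end{theorem}

Thus, after division by $\varphi$, Theorem~\ref{thm:int} holds with $K=D$ and without time lag. The value $\eta=3$ cannot be lowered. Indeed, if $F=0$, $\sigma=I$, $x=(q,0)$ and the positions in the open set $A$ are at positive distance from $q$, then $\mu(A)>0$ and $P_t\one_A(x)\le Ce^{-c/t^3}$.

\subsection{Counterexamples}

One might hope that \eqref{eq:unif} holds in every bounded domain. This is false, and the two thresholds in Theorem~\ref{thm:bdry} are optimal.

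\begin{theorem}[Optimality]\label{thm:ex}
\begin{enumerate}
\item[(i)] For every $\alpha\in(0,3/7)$, there are a dimension $d$, a bounded $C^{0,\alpha}$ domain $\cO\subset\R^d$ and $\sigma\in C^\infty(D)$ such that Assumption~\ref{B} holds with $F=0$, and
\[
\forall t>0,\qquad\sup_{x\in D}\,\sup_{A}\big|\Prob_x(X_t\in A\mid t<\tp)-\mu(A)\big|=1 .
\]
\item[(ii)] Let $d=2$, $\cO=\mathrm B(0,L)$, $\sigma=I$ and $\kappa L>1$. There is a locally Lipschitz $F$ with $|F|\le C+\kappa|p|^2$ for which no QSD exists.
\end{enumerate}
\end{theorem}

So the conclusion \eqref{eq:unif} holds for all dimensions, coefficients and $C^{0,\alpha}$ domains under Assumption~\ref{B} if and only if $\alpha\ge3/7$. In (i), the dimension and the ellipticity ratio grow as $\alpha\uparrow3/7$. We do not determine the critical exponent when they are fixed, and we do not treat the case $\kappa L=1$.

\section{Proof of Theorem~\ref{thm:int}}\label{s:int}

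We prove two estimates for It\^o processes, deduce a local Harnack inequality, and transport it along paths.

A \emph{$(\Lambda,\bar b)$-process} is a solution to $\dd q=p\,\dd t$, $\dd p=b_t\,\dd t+\sigma_t\,\dd B_t$ with progressively measurable coefficients such that $|b_t|\le\bar b$ and $\Lambda^{-1}I\le a_t:=\sigma_t\sigma_t^T\le\Lambda I$. This class is invariant under Galilean changes of frame. The scaling $(t,q,p)\mapsto(t/r^2,q/r^3,p/r)$ only changes $\bar b$ into $r\bar b$. If our solution satisfies these bounds up to a stopping time, we turn it into a $(\Lambda,\bar b)$-process by \emph{continuing} it with $b=0$ and $\sigma=I$ afterwards. The lemmas below are also used conditionally on the past.

A \emph{path} is a function $\gamma\in H^2([0,T],\R^d)$; it goes from $(\gamma,\dot\gamma)(0)$ to $(\gamma,\dot\gamma)(T)$. A \emph{gauge} is a positive $1$-Lipschitz function $h$ of time. The \emph{tube} of $(\gamma,h)$ is given at time $t$ by $|q-\gamma(t)|\le h(t)^{3/2}$, $|p-\dot\gamma(t)|\le h(t)^{1/2}$.

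\subsection{Tube and occupation estimates}

\begin{lemma}[Tube estimate]\label{lem:tube}
A $(\Lambda,\bar b)$-process started from $(\gamma,\dot\gamma)(0)$ stays in the tube of $(\gamma,h)$ on $[0,T]$ with probability at least $e^{-C\mathcal A}$, where $C=C(d,\Lambda)$ and
\[
\mathcal A=\int_0^T\big(h^{-1}+|\ddot\gamma|^2+\bar b^2\big)\dd t .
\]
\end{lemma}

\begin{proof}
Set $R^2=d\Lambda$, $\bar h=h/(9R^2)$ and
\[
\xi=\bar h^{-3/2}(q-\gamma),\qquad y=\bar h^{-1/2}(p-\dot\gamma)+2\xi,\qquad\chi=R^2-|\xi|^2-|y|^2 .
\]
As long as $\chi>0$, the process is in the tube and
\[
\dd\xi=\bar h^{-1}\big(y-(2+\tfrac32\bar h')\xi\big)\dd t,\qquad
\dd y=\bar h^{-1/2}\big((b-\ddot\gamma)\dd t+\sigma\dd B\big)+\bar h^{-1}O(R)\,\dd t .
\]
Since $|\bar h'|\le1$ and $d\Lambda-|\xi|^2=\chi+|y|^2$, the drift of $-\chi$ is at most $\bar h^{-1}(\chi+C|y|)+2\bar h^{-1/2}|y||b-\ddot\gamma|$. Its quadratic variation grows at rate at least $4|y|^2/(\Lambda\bar h)$. By Young's inequality, the drift of $\chi^2$ is therefore at least $-C\chi^2(\bar h^{-1}+|b-\ddot\gamma|^2)$. Stop when $\chi$ vanishes. This gives $\E[\chi_T^2]\ge R^4e^{-C\mathcal A}$, and we conclude since $\chi^2\le R^4$.
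\end{proof}

Let $X$ be a $(\Lambda,1)$-process started from $0$, let $T\in[1,25]$, $\rho\in(0,1]$ and $|q'|,|p'|\le K$. The cubic path from $0$ to $(q',p')$ and the gauge $\rho^2+T-t$ give
\begin{equation}\label{eq:aim}
\Prob\Big(|q_T-q'|\le\rho^3,\ |p_T-p'|\le\rho,\ \sup_{[0,T]}|X|\le C(1+K)\Big)\ge\rho^Ce^{-C(1+K^2)} .
\end{equation}

The next lemma and its entropy proof are those of \cite{HZ,LMM}, written for It\^o processes.

\begin{lemma}[Occupation estimate]\label{lem:occ}
For a $(\Lambda,\bar b)$-process with deterministic starting point and a Borel set $\Gamma\subset[0,1]\times\R^{2d}$ with $|\Gamma|<1/2$,
\[
\E\int_0^1\one_\Gamma(t,X_t)\,\dd t\le\frac{C(d,\Lambda,\bar b)}{\log(1/|\Gamma|)} .
\]
\end{lemma}

\begin{proof}
We may assume $X_0=0$. For $s\in(0,1]$, let $g_s$ be the centred Gaussian density with covariance
\[
\Sigma_s=\begin{pmatrix}8\Lambda^2s^3I&-2\Lambda s^2I\\-2\Lambda s^2I&sI\end{pmatrix}.
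\]
The derivative $\Sigma_s'$ is comparable to $\operatorname{diag}(s^2I,I)$. Define $\rho=\E[g_s(x-X_t)]$, $A=\E[a_tg_s(x-X_t)]/\rho$ and $\tilde b=\E[b_tg_s(x-X_t)]/\rho$. Then $\Lambda^{-1}I\le A\le\Lambda I$ and $|\tilde b|\le\bar b$. For fixed $s$, $\rho$ has all moments, while $\log\rho$ and the derivatives of $\rho$, $A\rho$, $\tilde b\rho$ divided by $\rho$ grow polynomially. This justifies the integrations by parts below.

It\^o's formula and the identity $p\,g_s=2\Lambda s^2\nabla_qg_s-s\nabla_pg_s$ give
\[
\partial_t\rho+p\cdot\nabla_q\rho=2\Lambda s^2\Delta_q\rho-s\nabla_q\cdot\nabla_p\rho+\tfrac12\nabla_p^2:(A\rho)-\nabla_p\cdot(\tilde b\rho).
\]
With integrals over $\R^{2d}$, set
\[
\mathcal H=\int\rho\log\rho,\quad\mathcal E=\int\rho|A|^2,\quad\mathcal I=\int\frac{s^2|\nabla_q\rho|^2+|\nabla_p\rho|^2}{\rho},\quad\mathcal J=\int\rho|\nabla_pA|^2 .
\]
Testing the equation with $\log\rho$ and using Young's inequality yields $\partial_t\mathcal H\le-c\mathcal I+C(1+\mathcal J)$. Both $\rho$ and $A\rho$ solve $\partial_su=\frac12\Sigma_s':\nabla^2u$, whence
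\[
\partial_s\mathcal H\ge-C\mathcal I,\qquad\partial_s\mathcal E=-\sum_{i,j}\int\rho\,\nabla A_{ij}\cdot\Sigma_s'\nabla A_{ij}\le-c\mathcal J .
\]
Thus $\partial_t\mathcal H\le c\,\partial_s\mathcal H-C\partial_s\mathcal E+C$. We have $0\le\mathcal E\le C$ and $\mathcal H\le C+2d\log(1/s)$. The second moments of $\rho$ are bounded, hence so is the integral of the negative part of $\rho\log\rho$. Integrating over $t\in(0,1)$ and $s\in(\epsilon,1)$, we get $\int_0^1\int\rho\log_+\rho\le C$ at $s=\epsilon$, uniformly in $\epsilon$. Splitting according to whether $\rho\le|\Gamma|^{-1/2}$ bounds $\iint_\Gamma\rho$ by $C/\log(1/|\Gamma|)$. Letting $\epsilon\to0$ proves the lemma for open sets, and outer regularity extends it to Borel sets.
\end{proof}

\subsection{Local Harnack inequality}

\begin{proposition}\label{prop:loc}
There are $R,C$ depending only on $d,\Lambda$ with the following property. Let $y=(q,p)$ and $r>0$. Suppose that the set $\{|q'-q|\le R^2r^2(Rr+|p|),\ |p'-p|\le Rr\}$ is contained in $D$, and that $\Lambda^{-1}I\le a\le\Lambda I$ and $|F|\le1/r$ on it. Then, for $f\ge0$ and $t\ge R^2r^2$,
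\[
P_tf(y)\le CP_{t+4r^2}f(q',p')\qquad\text{whenever }|q'-q+4r^2p|\le r^3,\ |p'-p|\le r .
\]
\end{proposition}

\begin{proof}
We follow the scheme of Krylov and Safonov \cite{KS}; see \cite{IS} for covering arguments in kinetic geometry. Endow $\R^{1+2d}$ with the group law and the norm
\[
(t,q,p)\circ(t',q',p')=(t+t',q+q'+t'p,p+p'),\quad\|(t,q,p)\|=\max(|t|^{\frac12},|q|^{\frac13},|q-tp|^{\frac13},|p|).
\]
This norm is symmetric and subadditive, so $\mathsf d(z,z')=\|z^{-1}\circ z'\|$ is a distance. Its balls $\cB_\rho(z)$ have measure proportional to $\rho^{4d+2}$; we write $\cB_\rho=\cB_\rho(0)$.

We may assume $f$ bounded. After a Galilean change of frame and scaling, $(s,x)\mapsto P_{t-s}f(x)$ becomes a bounded Borel function $u\ge0$ on $\cB_R$, and the drift is bounded by $1$. By the strong Markov property, $u$ has the mean value property for the space-time process, stopped inside any compact subset of $\cB_R$. We must bound $u(0)$, given that $u(z_0)\le1$ at a point $z_0=(-4,q_0,p_0)$ with $|q_0|,|p_0|\le1$.

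\emph{Step 1: growth estimates.} There is $\epsilon_1>0$ such that, for $\cB_\rho(z)\subset\cB_1$,
\begin{equation}\label{eq:G1}
|\{u\ge\theta\}\cap\cB_\rho(z)|\ge(1-\epsilon_1)|\cB_\rho|\quad\Longrightarrow\quad u\ge c\theta\text{ on }\cB_{\rho/2}(z).
\end{equation}
Indeed, take a compact subset of $\{u\ge\theta\}\cap\cB_\rho(z)$ filling a fraction $1-2\epsilon_1$ of the ball. By Lemma~\ref{lem:tube}, from $z'\in\cB_{\rho/2}(z)$ the process stays in $\cB_{\rho/2}(z')$ during a time $\rho^2/16$ with probability at least $2c$. By Lemma~\ref{lem:occ} and Markov's inequality, it does so while avoiding the compact set with probability at most $c$, if $\epsilon_1$ is small. This proves \eqref{eq:G1}, using only that $u\ge0$ on $\cB_\rho(z)$.

Next let $z\in\cB_1$ and $\rho\le\ell\le1$. Let $z'$ satisfy $\mathsf d(z,z')\le5\ell$ and precede $z$ by a time at least $\ell^2$. If $R$ is large, \eqref{eq:aim} gives
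\begin{equation}\label{eq:G2}
u\ge\theta\text{ on }\cB_{\rho/2}(z)\quad\Longrightarrow\quad u(z')\ge c(\rho/\ell)^C\theta .
\end{equation}

\emph{Step 2: level sets.} Let $E_k=\{u\ge N^k\}$, with $N$ large. Call a ball contained in $\cB_1$ \emph{$k$-full} if $E_k$ fills at least a fraction $1-\epsilon_1$ of it. By \eqref{eq:G1} and \eqref{eq:G2} with $z'=z_0$ and $\ell=1$, its radius is at most $\rho_k=CN^{-k/C}$. Let $U_k$ be the ball centred at $0$ of radius $\frac12+8\sum_{j>k}\rho_j$. For $k\ge k_0$ we have $U_k\subset\cB_1$.

Let $z$ be a density point of $E_{k+1}\cap U_{k+1}$. Among the $(k+1)$-full balls $\cB_\rho(z')$ with $\mathsf d(z,z')\le3\rho$, choose one whose radius exceeds half the supremum. Set $z''=z'\circ(-9\rho^2,0,0)$, so that $\mathsf d(z,z'')\le6\rho$ and $\cB_{2\rho}(z'')\subset\cB_{8\rho}(z)\subset U_k$. By maximality, $\cB_{2\rho}(z'')$ is not $(k+1)$-full. By \eqref{eq:G1} and \eqref{eq:G2} with $\ell=\rho$, it is contained in $E_k$ if $N$ is large. Hence $E_k\setminus E_{k+1}$ fills a fixed fraction of $\cB_{8\rho}(z)$. By Vitali's covering lemma, $m_k=|E_k\cap U_k|$ satisfies $m_{k+1}\le C(m_k-m_{k+1})$. So $m_k$ decays geometrically, and for some $\epsilon>0$,
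\[
|\{u>\theta\}\cap\cB_{1/2}|\le C\theta^{-\epsilon}.
\]

\emph{Step 3: conclusion.} Let $u(z)=\theta$ and $\rho=C'\theta^{-\epsilon/(4d+2)}$, and suppose $\cB_\rho(z)\subset\cB_{1/2}$. If $C'$ is large, $u\le\theta/2$ on a fraction $1-\epsilon_1$ of this ball. Applying \eqref{eq:G1} to $\sup_{\cB_\rho(z)}u-u$ produces a point of the ball where $u\ge(1+c/4)\theta$. If $u(0)$ exceeded a large constant, we could iterate from $z=0$, since the radii would sum to less than $1/2$. This contradicts the boundedness of $u$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:int}}

Let $y=(q,p)$, $r$ and $t$ be as in Proposition~\ref{prop:loc}. Let $\gamma$ go from $x$ to $(q-4r^2p,p)$ in time $T$. Suppose that the tube of $(\gamma,h)$ lies in $D$, and that $\Lambda^{-1}I\le a\le\Lambda I$ and $|F|\le\bar b$ on it. Lemma~\ref{lem:tube} with the gauge $\min(h(s),r^2+T-s)$ and the Markov property give
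\begin{equation}\label{eq:chain}
P_tf(y)\le C(1+T/r^2)^Ce^{C\mathcal A}\,P_{t+T+4r^2}f(x).
\end{equation}

Any two points of a compact subset of $D$ can be joined in time $T$ by a path which stays in a fixed compact subset of $\cO$, with $|\dot\gamma|\le C/(T\wedge1)$ and $|\ddot\gamma|\le C/(T\wedge1)^2$. It suffices to brake, to follow a polygonal line with a bounded number of edges, stopping at each vertex, and to accelerate. Apply \eqref{eq:chain} to these paths, with a small constant gauge and a small $r$. This proves the inequality of Theorem~\ref{thm:int}. The positivity statement follows from Lemma~\ref{lem:tube} along the same paths. \qed

\medskip
Under Assumption~\ref{B} and for $T\le1$, we can take $\bar b=C/T^2$ and $r=c\sqrt T$, so that $\mathcal A\le C/T^3$. We record the result:
\begin{equation}\label{eq:quant}
\sup_KP_tf\le e^{C_K/T^3}\inf_KP_{t+T'}f\qquad\text{for }t\ge T/3,\ T'\in[T,4T].
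\end{equation}

\section{Proof of Theorem~\ref{thm:qsd}}\label{s:qsd}

We replace $D_0$ by a compact set, construct $\varphi$, and apply Harris' theorem to the Doob transform. We write $\tau_K=\inf\{t\ge0:X_t\in K\}$.

Let $K$ be compact with nonempty interior. The sequence $m_n=\inf_KP_n\one_K$ is positive and supermultiplicative. So $\frac1n\log m_n$ has a finite limit $-\lambda_0$, and $m_n\le e^{-\lambda_0n}$. By Theorem~\ref{thm:int}, $\frac1n\log P_n\one_K(x)$ has the same limit for every $x$. Since $P_1\one_{K'}\ge c\one_K$ for any two such sets, the limit does not depend on $K$.

\subsection{Reduction to a compact set}

For Borel $\Gamma\subset D_0$, let $w=\int_0^\infty e^{-s}P_s\one_\Gamma\,\dd s$. We claim that $\|w\|_\infty\to0$ as $|\Gamma|\to0$. By the strong Markov property, it suffices to bound $w$ on the closure of $D_0$ in $D$. For $x$ in this set, let $S=1\wedge\inf\{t:|X_t-x|\ge1\}$. The coefficients satisfy uniform bounds up to $S\wedge\tp$, so $\E_x[e^{-S};S<\tp]\le1-c$. Lemma~\ref{lem:occ} then gives $w(x)\le C/\log(1/|\Gamma|)+(1-c)\|w\|_\infty$, which proves the claim.

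For a stopping time $S\le1$, It\^o's formula and Fatou's lemma give
\[
\E_x[e^{\lambda S}\phi(X_S);S<\tp]\le\phi(x)+c_\phi\,\E_x\int_0^{S\wedge\tp}e^{\lambda s}\one_{D_0}(X_s)\,\dd s .
\]
In particular $P_t\phi\le C\phi$ for $t\le1$. Choose $K$ so large that $|D_0\setminus K|$ is small, and apply the claim to $\Gamma=D_0\setminus K$. Taking $S=1\wedge\tau_K$ and $S=1$, we obtain $\vartheta<1$ such that, with $Q=e^{\lambda_0}P_1$,
\begin{equation}\label{eq:drift}
e^{\lambda_0}\E_x[\phi(X_1);1<\tau_K\wedge\tp]\le\vartheta\phi(x),\qquad Q\phi\le\vartheta\phi+CQ^2\one_K .
\end{equation}
Here we used that $P_s\one_K\le CP_2\one_K$ for $s\le1$, which holds because $P_r\one_K\ge c\one_K$ for $r\in[1,2]$.

\subsection{Conclusion of the proof of Theorem~\ref{thm:qsd}}

By Theorem~\ref{thm:int} and $m_n\le e^{-\lambda_0n}$, the function $\varrho(t)=e^{\lambda_0t}\sup_KP_t\one_K$ is bounded. The first part of \eqref{eq:drift} gives $\Prob_x(j<\tau_K\wedge\tp)\le(\vartheta e^{-\lambda_0})^j\phi(x)$. Decomposing at $\tau_K$, and iterating the second part, we get
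\begin{equation}\label{eq:iter}
Q^n\one_K\le C\phi\sum_{j\le n}\vartheta^j\sup_{s\ge(n-j-1)_+}\varrho(s),\qquad Q^n\phi\le\vartheta^n\phi+C\sum_{j<n}\vartheta^{n-1-j}Q^{j+2}\one_K .
\end{equation}
Hence $Q^n\phi\le C\phi$. If $\varrho$ tended to $0$, then $\sup Q^n\phi/\phi$ would tend to $0$, and hence decay exponentially. This would contradict the definition of $\lambda_0$. So, by Theorem~\ref{thm:int}, $g=\limsup_nQ^n\one_K$ is not identically zero. By Fatou's lemma $Qg\ge g$. Therefore $Q^ng$ increases to a function $\varphi\le C\phi$ with $Q\varphi=\varphi$. By Theorem~\ref{thm:int}, $\varphi$ is locally bounded away from $0$.

Consider the Markov kernel $\tilde Qf=Q(\varphi f)/\varphi$ and $V=\phi/\varphi\ge c$. By \eqref{eq:drift}, $\tilde Q^nV\le\vartheta V+C_*$ for all $n\ge1$ and some $C_*$. Fix $R>2C_*/(1-\vartheta)$. On $\{V\le R\}$, \eqref{eq:iter} gives
\[
\varphi=Q^n\varphi\le CR\vartheta^n\varphi+C_nQ^{n+2}\one_K ,
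\]
so that $Q^{n+2}\one_K\ge c\varphi$ there for some $n$. For $x_0\in K$ and $f\ge0$, Theorem~\ref{thm:int} gives $Q^2f\ge c\one_KQf(x_0)$. Thus, with $N=n+4$, we have $\tilde Q^N(x,\cdot)\ge c\,\tilde Q(x_0,\cdot)$ on $\{V\le R\}$.

These drift and minorization conditions are the hypotheses of Harris' theorem \cite[Theorem 1.2]{HM}. It provides a probability measure $\pi$ with $\pi(V)<\infty$ such that $|\tilde Q^{Nn}f-\pi(f)|\le Ce^{-cn}V$ whenever $|f|\le V$. Let $\mu$ be the probability measure proportional to $\pi/\varphi$, and normalize $\varphi$ by $\mu(\varphi)=1$. Then $Q^{Nn}$ converges exponentially fast to $f\mapsto\varphi\,\mu(f)$, in the operator norm associated with the weight $\phi$.

Each $P_t$ commutes with this limit, so $P_t\varphi=c(t)\varphi$ and $\mu P_t=c(t)\mu$. The function $c(t)=\mu(P_t1)$ is monotone and multiplicative, hence equal to $e^{-\lambda_0t}$. Writing $t=Nn+s$ gives \eqref{eq:gap}. Integrating \eqref{eq:gap} against a QSD $\nu$ with $\nu(\phi)<\infty$ gives $\nu=\mu$. \qed

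\section{Proof of Theorem~\ref{thm:bdry}}\label{s:bdry}

Assumption~\ref{B} is in force in this section. The H\"older classes are nested, so it suffices to treat $\alpha=1/2$ and $\alpha=3/7$. The key statement is that a surviving trajectory very quickly reaches points which can be compared with a fixed compact set.

\begin{proposition}[Regular sets]\label{prop:reg}
There are $\zeta\in[3,4)$, with $\zeta=3$ if $\alpha=1/2$, constants $c,C_0>0$ and a compact $K_0\subset D$ with nonempty interior such that the following holds. For every small $\delta\in2^{-\mathbb N}$, there is a compact $G_\delta\subset D$ such that:
\begin{enumerate}
\item[(i)] for all $f\ge0$, $x\in G_\delta$ and $t\ge\delta$,
\[
e^{-C_0\delta^{-\zeta}}\inf_{s\in[t-\delta,t]}\inf_{K_0}P_sf\le P_tf(x)\le e^{C_0\delta^{-\zeta}}\sup_{s\in[t,t+\delta]}\sup_{K_0}P_sf ;
\]
\item[(ii)] for all $x\in D$, $\Prob_x(4\delta<\tau_{G_\delta}\wedge\tp)\le e^{-c\delta^{-3}}$.
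\end{enumerate}
\end{proposition}

By (ii), avoiding $G_\delta$ is penalized at rate $\delta^{-4}$, which beats the cost $\delta^{-\zeta}$ in (i). We first control the velocity, then deduce Theorem~\ref{thm:bdry} from the proposition, and finally prove the proposition.

\subsection{Control of the velocity}\label{ss:vel}

Let $\langle p\rangle=(1+|p|^2)^{1/2}$ and $\ell=q\cdot p/\langle p\rangle$, a variant of the function used in \cite[Section 5.1]{CLRRV}. Then $|\ell|\le L$, $|\nabla_p\ell|\le L/\langle p\rangle$ and $|\nabla_p^2\ell|\le C$, so
\[
\cL\ell\ge(1-\kappa L)\langle p\rangle-C .
\]
Hence the bounded function $\phi=1+L-\ell$ satisfies Assumption~\ref{H}.

\begin{lemma}[Velocity bound]\label{lem:vel}
There is $M\ge1$ such that, for small $\delta$ and all $x\in D$,
\[
\Prob_x\Big(4\delta<\tp,\ \sup_{[\delta,4\delta]}|p_t|>M/\delta\Big)\le2e^{-c\delta^{-3}} .
\]
\end{lemma}

\begin{proof}
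Let $W=\log\langle p\rangle-\frac{1+\kappa}{1-\kappa L}\ell$. Then $\cL W\le C-\langle p\rangle$ and $|\nabla_pW|\le C/\langle p\rangle$. So $V=e^W$ is comparable to $\langle p\rangle$, and satisfies $\cL V\le C-cV^2$ and $|\nabla_pV|\le C$. Outside an event of probability $2e^{-c\delta^{-3}}$, the martingale part $N$ of $V(X_t)$ is bounded by $1/\delta$ on $[0,4\delta\wedge\tp)$. Then $Y=V(X)-N$ satisfies $\dot Y\le-cY^2$ whenever $Y\ge2/\delta$. It follows that $Y_t\le\max(2/\delta,1/(ct))$, whatever the starting point.
\end{proof}

\subsection{From Proposition~\ref{prop:reg} to Theorem~\ref{thm:bdry}}

The iteration over scales below adapts the box argument of Bass and Burdzy \cite{BB92}. Let $f,g\ge0$ be bounded and let $T$ be small. Set
\[
\delta_j=2^{-j}\delta_0,\qquad k_j=\delta_j^{-\zeta},\qquad s_j=N\delta_j^{4-\zeta},\qquad G_j=G_{\delta_j}.
\]
By (ii), the Markov property and $k_{j+1}\le16k_j$, we can fix $N\ge4$ such that $\Prob_x(s_j<\tau_{G_j}\wedge\tp)\le e^{-(C_0+1)k_{j+1}}$. Let $\delta_0$ be the largest dyadic number with $\sum_js_j\le T$. Then $\delta_j\le T$ and $k_0\le CT^{-\eta}$, with $\eta=\zeta/(4-\zeta)\ge3$. For $t\ge s_j$ and $x\in D$, the strong Markov property gives
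\begin{equation}\label{eq:split}
P_tf(x)\le\E_x\big[P_{t-\tau_{G_j}}f(X_{\tau_{G_j}});\,\tau_{G_j}\le s_j,\ \tau_{G_j}<\tp\big]+e^{-(C_0+1)k_{j+1}}\|P_{t-s_j}f\|_\infty .
\end{equation}

\emph{Step 1: a global upper bound.} Let $U_f=\sup_{s\in[T,3T]}\sup_{K_0}P_sf$, $t_0=2T$ and $t_{j+1}=t_j-s_j\ge T$. By \eqref{eq:split} and (i),
\[
\|P_{t_j}f\|_\infty\le e^{C_0k_j}U_f+e^{-(C_0+1)k_{j+1}}\|P_{t_{j+1}}f\|_\infty .
\]
Since $f$ is bounded, iterating gives
\begin{equation}\label{eq:carleson}
\|P_{2T}f\|_\infty\le2e^{C_0k_0}U_f .
\end{equation}

\emph{Step 2: comparison of two solutions.} Let $V_g=\inf_{s\in[2T,4T]}\inf_{K_0}P_sg$, and suppose $V_g>0$. By (i), $P_tg\ge e^{-C_0k_j}V_g$ on $G_j$ for $t\in[3T,4T]$. Set $t_0'=3T$, $t_{j+1}'=t_j'+s_j\le4T$ and
\[
m_j=\sup\big\{P_tf(x)/P_tg(x):\ x\in G_j,\ t\in[t_j',4T]\big\}.
\]
Then $m_0\le e^{C_0k_0}\|P_{2T}f\|_\infty/V_g$. For $t\in[t_{j+1}',4T]$, \eqref{eq:split} gives, on all of $D$,
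\begin{equation}\label{eq:box}
P_tf\le m_jP_tg+e^{-(C_0+1)k_{j+1}}\|P_{2T}f\|_\infty .
\end{equation}
Hence $m_{j+1}\le m_j+e^{-k_{j+1}}\|P_{2T}f\|_\infty/V_g$. Summing, and letting $j\to\infty$ in \eqref{eq:box}, we obtain
\begin{equation}\label{eq:comp}
V_g\,P_{4T}f\le2e^{C_0k_0}\|P_{2T}f\|_\infty\,P_{4T}g\qquad\text{on }D.
\end{equation}
This also holds trivially if $V_g=0$.

\emph{Step 3: conclusion.} Note that $\mu(K_0)=e^{\lambda_0}\mu(P_1\one_{K_0})>0$. By \eqref{eq:quant},
\[
U_f\le e^{C/T^3}\inf_{K_0}P_{4T}f\le e^{C/T^3}\mu(f)/\mu(K_0).
\]
So \eqref{eq:carleson} and \eqref{eq:comp} with $g=\varphi$ give $P_{4T}f\le e^{CT^{-\eta}}\varphi\,\mu(f)$. Next, \eqref{eq:carleson} with $T/3$ in place of $T$, followed by \eqref{eq:quant}, gives
\[
\mu(g)\le e^{\lambda_0}\|P_{2T/3}g\|_\infty\le e^{CT^{-\eta}}V_g .
\]
So \eqref{eq:comp} with $f=\varphi$ gives $\varphi\,\mu(g)\le e^{CT^{-\eta}}P_{4T}g$. This proves \eqref{eq:two} for small $t$. Applying the semigroup, we see that $e^{\lambda_0t}P_tf$ is comparable to $\varphi\,\mu(f)$ uniformly for $t$ bounded away from $0$. This completes the proof of \eqref{eq:two}.

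For $t\ge1$, let $u=e^{\lambda_0(t-1/2)}P_{t-1/2}\one_A-\varphi\,\mu(A)$. We apply \eqref{eq:gap} to $P_{1/2}\one_A$, which is bounded by $C\mu(A)$, and get $\|u\|_\infty\le Ce^{-\beta t}\mu(A)$. Since $P_{1/2}1\le C\varphi$, applying $e^{\lambda_0/2}P_{1/2}$ to $u$ gives \eqref{eq:rel}. Finally, \eqref{eq:unif} follows from \eqref{eq:rel} for $A$ and $D$, and from $e^{\lambda_0t}\nu(P_t1)\ge c\,\nu(\varphi)$. \qed

\subsection{Definition of $G_\delta$ and proof of Proposition~\ref{prop:reg}(i)}

We use the regularity of $\cO$ only through the following consequence of compactness. There are $r_0,c_0\in(0,1)$, finitely many balls $\mathrm B(z_j,r_0)$ covering $\overline\cO$, and unit vectors $e_j$ such that
\begin{equation}\label{eq:cusp}
q\in\cO\cap\mathrm B(z_j,3r_0),\ 0<y\le3r_0\quad\Longrightarrow\quad\overline{\mathrm B}(q+ye_j,c_0y^{1/\alpha})\subset\cO .
\end{equation}
Let $\epsilon=0$ if $\alpha=1/2$. If $\alpha=3/7$, let $\epsilon>0$ be a small number, fixed in Lemma~\ref{lem:lift}. Set
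\[
\hat H=\delta^{6-\epsilon},\qquad k=\hat H^{\frac12-\frac1{2\alpha}}=\delta^{-\zeta},\qquad T_\delta=\frac{r_0\delta}{4M},\qquad\rho_0=\frac{c_0r_0^{1/\alpha}}2 .
\]
Thus $\zeta=3$ if $\alpha=1/2$, and $\zeta=4-2\epsilon/3$ if $\alpha=3/7$.

Let $C_1\ge4$ be a constant, also fixed in Lemma~\ref{lem:lift}. We define $G_\delta$ as the set of points $(\gamma,\dot\gamma)(0)$, where $\gamma$ is a path on $[-T_\delta,T_\delta]$ which admits a gauge $h$ with $\delta^{10}\le h\le T_\delta$ and
\begin{equation}\label{eq:G}
|\dot\gamma|\le\frac{C_1}\delta,\quad\int\big(|\ddot\gamma|^2+h^{-1}\big)\le C_1k,\quad\dist(\gamma,\cO^c)\ge2h^{3/2},\quad\dist(\gamma(\pm T_\delta),\cO^c)\ge\rho_0 .
\end{equation}
It is a compact subset of $D$, by weak compactness in $H^2$ and the Arzel\`a--Ascoli theorem. Let $K_0=\{(q,p):\dist(q,\cO^c)\ge\rho_0/4,\ |p|\le1\}$.

Let $x=(q,p)\in G_\delta$. Extend $\gamma$ at both ends by constant acceleration during a time $\rho_0\delta/C_1$, so that it starts and ends at rest. The new endpoints are at distance at least $\rho_0/2$ from $\cO^c$. Extend $h$ with slope $\pm1$, increasing outwards. In the tube, $|F|\le C\delta^{-2}$. So the quantity $\mathcal A$ of Lemma~\ref{lem:tube} is at most $Ck+C\delta^{-3}\le Ck$. That lemma, applied to the forward half of $\gamma$, gives the lower bound in (i).

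For the upper bound, take $r=\delta^9$. Then $r^2|p|\le C_1\delta^{17}$ is much smaller than $h^{3/2}\ge\delta^{15}$. So Proposition~\ref{prop:loc} applies at $x$, and the backward half of $\gamma$, translated by $-4r^2p$, starts in $K_0$ and has its tube in $D$. We conclude by \eqref{eq:chain}. \qed

\subsection{Proof of Proposition~\ref{prop:reg}(ii)}

We show that a surviving trajectory mostly lies just below $G_\delta$, and that it cannot spend much time in the thin layer just below $G_\delta$. Let $H=\epsilon_0\delta^6$, where $\epsilon_0\in(0,1/2)$ is fixed in Lemma~\ref{lem:thin}. Define
\[
S_j=\{(q,p):(q+ye_j,p)\in G_\delta\text{ for all }y\in[H,r_0]\},\qquad S=\bigcup_jS_j .
\]
These sets are closed. Let $\Omega$ be the event that $4\delta<\tp$ and $|p_t|\le M/\delta$ on $[\delta,4\delta]$. On $\{\delta<\tp\}$, we continue the process from the first time after $\delta$ at which it dies or $|p_t|>M/\delta$. We obtain a $(\Lambda,C\delta^{-2})$-process on $[\delta,4\delta]$, which coincides with $X$ on $\Omega$ and which we still denote by $X$.

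\begin{lemma}[Thin layer]\label{lem:thin}
If $\epsilon_0$ is small enough, independently of $C_1$ and $\epsilon$, then for small $\delta$,
\[
\Prob_x\big(\Omega,\ |\{s\in[2\delta,3\delta]:X_s\in S\setminus G_\delta\}|\ge\delta/2\big)\le e^{-\delta^{-3}/4}.
\]
\end{lemma}

\begin{lemma}[Lifting a trajectory]\label{lem:lift}
One can choose $\epsilon$ and $C_1$ so that, for small $\delta$, all $x\in D$ and all $s\in[2\delta,3\delta]$,
\[
\Prob_x(\Omega,\ X_s\notin S)\le3e^{-\delta^{-3}} .
\]
\end{lemma}

We first conclude. By Lemma~\ref{lem:lift}, Fubini's theorem and Markov's inequality, the probability that $\Omega$ occurs and $X$ spends at least half of $[2\delta,3\delta]$ outside $S$ is at most $6e^{-\delta^{-3}}$. Outside this event and the event of Lemma~\ref{lem:thin}, a trajectory in $\Omega$ visits $G_\delta$. Together with Lemma~\ref{lem:vel}, this proves (ii). \qed

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
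If $(q,p)$ and $(q+ye_j,p)$ both belong to $S_j\setminus G_\delta$, then $|y|\notin[H,r_0]$. So a segment of length at most $r_0$ parallel to $(e_j,0)$ meets $S_j\setminus G_\delta$ in a set of length at most $H$.

Cut $[2\delta,3\delta]$ into $\delta^{-3}$ steps of length $\delta^4$. Let $Y_i$ be the fraction of step $i$ spent in $S\setminus G_\delta$. Condition on the past, move to the frame of the starting point of the step, and rescale with $r=\delta^2$. We get a $(\Lambda,C)$-process on $[0,1]$ started from $0$. It stays in $\{|q|,|p|\le R\}$ with probability at least $15/16$, for some constant $R$. By Fubini's theorem, the image of $S\setminus G_\delta$ in this space-time box has measure at most $C_R\epsilon_0$. By Lemma~\ref{lem:occ}, the conditional mean of $Y_i$ is at most $1/8$ if $\epsilon_0$ is small. So the conditional mean of $e^{Y_i}$ is at most $1+(e-1)/8\le e^{1/4}$, and Markov's inequality concludes.
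\end{proof}

To prove Lemma~\ref{lem:lift}, we replace the trajectory by a path. The gauge will depend on the trajectory, so we need the following statement for all gauges at once.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $X$ be a $(\Lambda,\bar b)$-process on $J=[s-T,s+T]$ and let $m\ge0$. With probability at least $1-e^{-m}$, for every gauge $h\le T$ on $J$ there is a path $\gamma$ with $(\gamma,\dot\gamma)(s)=X_s$ and
\[
|\gamma-q|\le h^{3/2},\qquad|\dot\gamma-p|\le Ch^{1/2},\qquad\int_J|\ddot\gamma|^2\le C\Big(m+\bar b^2T+\int_Jh^{-1}\Big).
\]
\end{lemma}

\begin{proof}
Subtracting the twice integrated drift, we may assume $\bar b=0$. Let $I$ be a dyadic subinterval of $J$, and cut it into $n$ pieces of length $l=|I|/n$. Let $\xi_i$ be $l^{-1/2}$ times the oscillation of $p$ on piece $i$. Let $\gamma_{I,n}$ be the piecewise cubic path which matches $(q,p)$ at the nodes. On piece $i$,
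\[
|\gamma_{I,n}-q|\le C\xi_il^{3/2},\qquad|\dot\gamma_{I,n}-p|\le C\xi_il^{1/2},\qquad\int|\ddot\gamma_{I,n}|^2\le C\xi_i^2 .
\]
By the exponential martingale inequality, there is $c'>0$ such that $e^{c'\xi_i^2}$ has conditional mean at most $2$. So, given the past before $I$, the event $\sum_i\xi_i^2>2n/c'$ has probability at most $e^{-n}$.

Let $n_I$ be the first $n\ge n_0$ for which this event fails, and let $\gamma_I=\gamma_{I,n_I}$. If $n_0$ is a large constant, then
\[
|\gamma_I-q|\le|I|^{3/2},\qquad|\dot\gamma_I-p|\le C|I|^{1/2},\qquad\int_I|\ddot\gamma_I|^2\le Cn_I .
\]
Moreover, $n_I$ is known at the end of $I$, and $e^{n_I/2}$ has bounded conditional mean given the past before $I$. Hence there is $C'$ such that, for a fixed partition of $J$ into $N$ dyadic intervals,
\[
\Prob\Big(\sum_In_I>C'N+2m\Big)\le8^{-N}e^{-m}.
\]
There are at most $4^N$ such partitions. So, with probability at least $1-e^{-m}$, we have $\sum_In_I\le C'N+2m$ for all $N$ and all partitions.

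Given $h$, take the maximal dyadic intervals $I$ with $|I|\le\inf_Ih$. The point $s$ is a node, since $h\le T$. By maximality and the Lipschitz bound, $h\le4|I|$ on $I$, so $N\le4\int_Jh^{-1}$. It remains to concatenate the paths $\gamma_I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Set
\[
w=c_0H^{1/\alpha},\quad\omega=c_0\hat H^{1/\alpha},\quad\theta=(w/\omega)^{2/3}\le\tfrac12,\quad v=\hat H^{\frac12-\frac1{6\alpha}},\quad u_1=2\hat H/v .
\]
For small $\delta$, $v$ is small and $\omega^{2/3}\le u_1\le T_\delta/4$. Let $\mathcal N$ be the set of positions at distance less than $\omega$ from the centre of some closed ball of radius $w$ disjoint from $\cO$.

\emph{Step 1: the trajectory rarely visits $\mathcal N$.} Let $t_i=s+i\omega^{2/3}$. Consider the steps $I_i=[t_i,t_{i+1}]$ which meet $[s-u_1,s+u_1]$. Their number $n$ is at most $Cu_1\omega^{-2/3}\le Ck$. Call $I_i$ \emph{close}, and set $Y_i=1$, if $q_t\in\mathcal N$ for some $t\in I_i$; otherwise set $Y_i=0$.

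Condition on the past at time $t_{i-1}$, and rescale with $r=\omega^{1/3}$. For small $\delta$ the drift is then at most $1$. Let $K=C\sqrt{\log(1/\theta)}$, with $C$ large. Consider the straight line $q_{t_{i-1}}+(t-t_{i-1})p_{t_{i-1}}$, $t\in I_i$. There are two cases.
\begin{itemize}
\item If it stays at distance more than $K\omega$ from $\mathcal N$, then $I_i$ is close with probability at most $Ce^{-cK^2}\le\theta$.
\item Otherwise, at some $t\in I_i$ it is within $(K+2)\omega$ of the centre of a ball of radius $w$ disjoint from $\cO$. By \eqref{eq:aim} with $\rho^3=w/\omega$, we have $q_t\notin\cO$ with probability at least $\chi:=\theta^{C_2}$, where $C_2=C_2(d,\Lambda)$.
\end{itemize}
In both cases, the conditional mean of $e^{\chi Y_i}\one_{\{q_t\in\cO\text{ on }I_i\}}$ is at most
\[
\max\big(1+2\chi\theta,\ e^\chi(1-\chi)\big)\le e^{2\chi\theta}.
\]
We multiply these bounds over even $i$ and over odd $i$ separately, and use Markov's inequality. On $\Omega$, outside an event of probability $2e^{-\delta^{-3}}$, the number of close steps is at most $4\theta n+2\delta^{-3}\theta^{-C_2}$.

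If $\alpha=1/2$, then $\theta$ is a constant and $k=\delta^{-3}$. If $\alpha=3/7$, then $\theta$ is a constant multiple of $\delta^{14\epsilon/9}$, and we fix $\epsilon>0$ with
\[
3+\tfrac{14}9(C_2+1)\epsilon\le4-\tfrac23\epsilon .
\]
In both cases, there are at most $C\theta k$ close steps. We work from now on on this event, intersected with the event of Lemma~\ref{lem:smooth} for $T=T_\delta$ and $m=\delta^{-3}$.

\emph{Step 2: the gauge.} For $|u|\le T_\delta$, and with a small constant $c_1$, let
\[
g(u)=(\hat H^2+v^2u^2)^{\frac1{3\alpha}},\qquad h(u)=c_1\min\big(g(u),\ w^{2/3}+\dist(s+u,\text{close steps})\big).
\]
For small $\delta$, $g$ is $\frac12$-Lipschitz and $h$ is a gauge with $\delta^{10}\le h\le T_\delta$. Since $2/(3\alpha)>1$,
\[
\int g^{-1}\le C\hat H^{1-\frac2{3\alpha}}/v=Ck .
\]
On the close steps, $g\le C\omega^{2/3}$. So the second term of the minimum can be the smaller one only within distance $C\omega^{2/3}$ of a close step. Each close step therefore contributes at most $C\omega^{2/3}/w^{2/3}=C/\theta$ to $\int h^{-1}$. Hence $\int h^{-1}\le Ck$.

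\emph{Step 3: the path.} Choose $j$ with $q_s\in\mathrm B(z_j,r_0)$. On $\Omega$, we have $q_{s+u}\in\cO\cap\mathrm B(z_j,2r_0)$ for $|u|\le T_\delta$. Let
\[
\psi(u)=(\hat H^2+v^2u^2)^{1/2}-\hat H+r_0u^2/T_\delta^2 .
\]
Then $\psi(0)=\dot\psi(0)=0$, $0\le\psi\le2r_0$, $|\dot\psi|\le C/\delta$ and $\int|\ddot\psi|^2\le C(v^3/\hat H+\delta^{-3})\le Ck$. Fix $y\in[H,r_0]$ and write $y_u=y+\psi(u)$. We claim that, if $c_1$ is small,
\begin{equation}\label{eq:clear}
\dist(q_{s+u}+y_ue_j,\cO^c)\ge3h(u)^{3/2}\qquad\text{for }|u|\le T_\delta .
\end{equation}
There are three cases.
\begin{itemize}
\item If $|u|\ge u_1$, then $y_u\ge\frac12(\hat H^2+v^2u^2)^{1/2}$. By \eqref{eq:cusp}, the distance is at least $c\,g(u)^{3/2}$.
\item If $s+u$ lies in a close step, the distance is at least $w$ by \eqref{eq:cusp}, while $h(u)\le c_1w^{2/3}$.
\item Otherwise $|u|<u_1$ and $q_{s+u}\notin\mathcal N$. Then the distance is at least $\omega\ge c\,g(u)^{3/2}$. Indeed, suppose that $z\notin\cO$ and $|z-y_ue_j-q_{s+u}|<\omega$. By \eqref{eq:cusp}, the ball $\overline{\mathrm B}(z-y_ue_j,w)$ contains no point of $\cO$, so $q_{s+u}\in\mathcal N$, a contradiction.
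\end{itemize}

Let $\gamma^0$ be the path given by Lemma~\ref{lem:smooth} for the gauge $h(\cdot-s)$, and set $\gamma(u)=\gamma^0(s+u)+y_ue_j$. Then $(\gamma,\dot\gamma)(0)=(q_s+ye_j,p_s)$. The first two conditions in \eqref{eq:G} hold for a large constant $C_1$, since $\bar b^2T_\delta\le C\delta^{-3}\le Ck$. The third follows from \eqref{eq:clear}. The last follows from \eqref{eq:cusp} and $y_{\pm T_\delta}\ge r_0$. As $y\in[H,r_0]$ was arbitrary, $X_s\in S_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}\label{s:ex}

For (i), we dig pits in the floor of the domain and fill them with thin vertical spikes. At the bottom of a pit, the process hardly notices the spikes. In the upper part, the diffusion matrix steers it into them, so that escaping is much less likely than staying. Letting a non-divergence operator decide whether thin obstacles are seen is in the spirit of the counterexample in \cite{BB94}.

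\subsection{A diffusion matrix which finds small obstacles}

The point of the next lemma is that the exponent $4$ does not depend on the dimension.

\begin{lemma}\label{lem:trap}
Let $m\ge1$. For every small $r>0$, there is a smooth symmetric matrix field $A_r$ on $\R^{2m}$, with $m^{-1}I\le A_r\le2I$, with the following property. From any starting point, the solution to \eqref{eq:sde} with $F=0$ and $\sigma=A_r^{1/2}$ satisfies $\dist(q_t,\Z^m)\le r$ for some $t\le5$, with probability at least $r^4$.
\end{lemma}

\begin{proof}
Let $h=(\log r)^{-2}$ and $\varrho=r\sqrt h$. For $v\in\Z^m$, let $L_v\subset\Z^m$ be a maximal set such that the segments $[\ell-v,\ell]$, $\ell\in L_v$, are at mutual distance at least $1$. The sets
\[
\mathcal F_{v,\ell}=\{|p-v|\le\tfrac14,\ \dist(q,[\ell-v,\ell])\le\tfrac14\},\qquad v\in\Z^m,\ \ell\in L_v,
\]
are uniformly separated. On $\mathcal F_{v,\ell}$, set
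\[
A_r=m^{-1}I+WW^T(WW^T+\varrho^4I)^{-1},
\]
where $W$ is the $m\times2$ matrix with columns $q-\ell$ and $p$. Away from these sets, interpolate smoothly with $I$. On $\mathcal F_{v,\ell}$ we have
\begin{equation}\label{eq:Ar}
\operatorname{tr}A_r\le3,\qquad Y\cdot A_rY\ge|Y|^2-2\varrho^4\quad\text{for }Y=q-\ell+up,\ u\in[0,1].
\end{equation}

Start from any $(q,p)$. Let $v$ be a lattice point nearest to $p$, and $\ell'$ a lattice point nearest to $q+3v$. By maximality, there are $\ell\in L_v$ and $|u|\le1$ with $|\ell-\ell'-uv|\le1$. So $\ell-hv$ is within a bounded distance of $q+Tp$, where $T=3+u-h\in[1,4]$. By \eqref{eq:aim}, with probability at least $ch^C$ the process satisfies at time $T$
\[
|q-(\ell-hv)|\le h^{3/2},\qquad|p-v|\le h^{1/2}.
\]

Restart from such a point. The process leaves $\mathcal F_{v,\ell}$ before time $h$ only if $p$ moves by $1/8$, which has probability at most $Ce^{-c/h}$. For $t\le h$, let
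\[
Y_t=q_t-\ell+(h-t)p_t,\qquad s_t=\varrho^2+\tfrac13(h-t)^3,\qquad\Psi_t=(\varrho^2/s_t)^{3/2}e^{-|Y_t|^2/(2s_t)}\le1 .
\]
Then $\dd Y_t=(h-t)A_r^{1/2}\dd B_t$. By \eqref{eq:Ar}, as long as the process is in $\mathcal F_{v,\ell}$, the drift of $\Psi$ is
\[
\frac{(h-t)^2}2\,\Psi\left(\frac{Y\cdot A_rY-|Y|^2}{s_t^2}+\frac{3-\operatorname{tr}A_r}{s_t}\right)\ge-\Psi .
\]
Since $|Y_0|\le2h^{3/2}$, we have $\Psi_0\ge e^{-6}\varrho^3$. Optional stopping gives
\[
\Prob(|q_h-\ell|\le r)\ge e^{-7}\varrho^3-Ce^{-c/h}-e^{-1/(2h)}\ge c\varrho^3 .
\]
Altogether the probability is at least $ch^Cr^3$, which exceeds $r^4$ for small $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}(i)}

Since $\alpha<3/7$, we can choose $\epsilon>0$, and then $m$, such that
\begin{equation}\label{eq:par}
\tfrac76\alpha(1+\epsilon)<\tfrac12-3\epsilon,\qquad\epsilon(m-1)>1 .
\end{equation}
Let $d=m+1$ and write $q=(q',q^d)$, $p=(p',p^d)$. Let $w_n\to0$ fast, $r_n=w_n^\epsilon$ and $H_n=(w_nr_n)^\alpha$, so that $H_n/w_n\to\infty$. Choose points $z_n\to0$ such that the balls $\overline{\mathrm B}(z_n,2H_n)$ are disjoint subsets of $\mathrm B(0,1/2)\setminus\{0\}\subset\R^m$. Set
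\[
U_n=\{q'\in\mathrm B(z_n,H_n):\dist(q',w_n\Z^m)>w_nr_n\},\quad
f=-\sup_n3H_n\min\Big(1,\frac{\dist(\cdot,U_n^c)}{w_nr_n}\Big).
\]
The function $f$ is $\alpha$-H\"older with constant $3$. So $\cO=\{|q'|<1,\ f(q')<q^d<1\}$ is a bounded connected $C^{0,\alpha}$ domain. The $n$-th \emph{pit} is its part where $q'\in U_n$ and $q^d<0$.

Let $\chi_n(q)\in[0,1]$ be smooth, equal to $1$ on $\mathrm B(z_n,H_n)\times[-H_n,0]$, and supported in $\mathrm B(z_n,2H_n)\times(-\frac32H_n,H_n)$. Take $F=0$ and $\sigma=\operatorname{diag}(\sqrt{a'},1)$, where
\[
a'=I+\sum_n\chi_n(q)\big(A_{r_n}(q'/w_n,\,p'/w_n^{1/3})-I\big).
\]
The supports accumulate only at $0\in\partial\cO$. So $\sigma$ is smooth on $D$, and Assumption~\ref{B} holds. Fix $t>0$. We let $n\to\infty$ and drop the index $n$.

\emph{Step 1: staying is cheap.} Move the origin to $(z_n,-\frac94H)$, and rescale positions by $H$, velocities by $H^{1/3}$ and time by $H^{2/3}$. In the box $\mathcal R=\{|q|\le\frac12,\ |p|\le1\}$ we have $\sigma=I$. With $\Delta=wr/H$, a point of $\mathcal R$ is in $D$ as soon as $q'$ is at distance more than $2\Delta$ from the rescaled lattice.

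Consider the free process, with $F=0$ and $\sigma=I$. By Lemma~\ref{lem:tube}, from any point of $\mathcal C=\{|q|,|p|\le\frac18\}$ it stays in $\mathcal R$ up to time $1$ and ends in $\mathcal C$, with probability at least some $c_*>0$. Let $b(x)$ be the probability that it stays in $\mathcal R$ and that $q'$ comes within $2\Delta$ of the lattice. In that event, $q'$ is within $3\Delta$ of the lattice at some time in $\Delta\mathbb N\cap[0,1]$. The free process preserves the Lebesgue measure, so by \eqref{eq:par},
\[
\int_{\mathcal C}b(x)\,\dd x\le Cr^m/\Delta\le Cr^{m-1}/w\longrightarrow0 .
\]
Hence $\mathcal C'=\{x\in\mathcal C:b(x)\le c_*/4\}$ satisfies $|\mathcal C\setminus\mathcal C'|\to0$. The free process has a bounded density at time $1$. So, for large $n$, from any point of $\mathcal C'$ our process survives up to time $1$ and is then in $\mathcal C'$, with probability at least $c_*/2$. In the original variables, a point $x_n$ corresponding to $\mathcal C'$ satisfies
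\begin{equation}\label{eq:stay}
\Prob_{x_n}(t<\tp)\ge\exp\big(-C(1+tH^{-2/3})\big).
\end{equation}

\emph{Step 2: escaping is expensive.} Let
\[
t_*=H^{1/2}w^{1/6}/r,\qquad k=H^2/t_*^3=r^4w^{-2/3}t_*=H^{1/2}w^{-1/2}r^3 .
\]
By \eqref{eq:par}, $kH^{2/3}\to\infty$. Also $t_*/w^{2/3}\to\infty$ and $t_*/H^{2/3}\to0$.

The vertical motion $(q^d,p^d)$ depends only on the Brownian component $B^d$. Let $\varsigma$ be the first time at which $q^d=0$, and $\varsigma'$ the last time before $\varsigma$ at which $q^d=-H$. We bound the probability of $\{\varsigma\le t<\tp\}$ under $\Prob_{x_n}$.

Suppose first that $\varsigma-\varsigma'\ge t_*$, and condition on $B^d$. During $[\varsigma',\varsigma]$, a surviving process has $q'\in U_n$. So its horizontal part solves the rescaled equation of Lemma~\ref{lem:trap} and avoids the obstacles. This has conditional probability at most $(1-r^4)^{\lfloor t_*/(5w^{2/3})\rfloor}\le e^{-ck}$.

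Suppose now that $\varsigma-\varsigma'<t_*$. Then $p^d_s\ge H/t_*$ at some time $s\le\varsigma$. We have $|p_0^d|\le H^{1/3}<H/(2t_*)$, and $-3H<q^d\le0$ on $[0,s]$. So $p^d$ cannot remain above $H/(2t_*)$ throughout $[(s-6t_*)_+,s]$. Thus $B^d$ oscillates by at least $H/(2t_*)$ on a subinterval of $[0,t]$ of length at most $6t_*$. This has probability at most $C(1+t/t_*)e^{-ck}$.

\emph{Step 3: conclusion.} Since $kH^{2/3}\to\infty$, comparison with \eqref{eq:stay} gives $\Prob_{x_n}(\varsigma\le t\mid t<\tp)\to0$. So the conditioned law at time $t$ gives mass tending to $1$ to the $n$-th pit. The pits are disjoint, so their $\mu$-measure tends to $0$. \qed

\subsection{Proof of Theorem~\ref{thm:ex}(ii)}

Let $J$ be the rotation by $\pi/2$, let $\kappa'\in(1/L,\kappa)$, and take $F=\kappa'|p|Jp+p$. Without noise, $q$ turns on a circle of radius $1/\kappa'<L$ with centre $y=q+Jp/(\kappa'|p|)$. For the unkilled process, It\^o's formula gives
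\[
\dd y=O(|p|^{-1})\,\dd B+O(|p|^{-2})\,\dd t,\qquad\dd|p|=\big(|p|+\tfrac1{2|p|}\big)\dd t+\dd\tilde B,
\]
where $\tilde B$ is a real Brownian motion. Start with $y_0=0$ and $|p_0|$ large. With probability close to $1$, $|p_t|\ge e^t|p_0|/2$ for all $t$. Up to the first failure of this bound, $\E\sup_t|y_t|\le C/|p_0|$. So, with positive probability, $|q_t|\le|y_t|+1/\kappa'<L$ for all $t$.

The function $g(x)=\Prob_x(\tp=\infty)$ is therefore not identically zero. Since $P_tg=g$, Theorem~\ref{thm:int} shows that $g>0$ on $D$. By Lemma~\ref{lem:tube} along a path leaving the disc, $g<1$ on $D$. If $\mu$ were a QSD, $t\mapsto\Prob_\mu(t<\tp)$ would be multiplicative, so its limit $\mu(g)$ would be $0$ or $1$. This is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BB92} R.~F. Bass and K.~Burdzy. Lifetimes of conditioned diffusions. \emph{Probab. Theory Related Fields} 91 (1992), 405--443.

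\bibitem{BB94} R.~F. Bass and K.~Burdzy. The boundary Harnack principle for non-divergence form elliptic operators. \emph{J. London Math. Soc.} 50 (1994), 157--169.

\bibitem{CLRRV} N.~Champagnat, T.~Leli\`evre, M.~Ramil, J.~Reygner and D.~Villemonais. Quasi-stationary distribution for kinetic SDEs with low regularity coefficients. arXiv:2410.01042.

\bibitem{CV} N.~Champagnat and D.~Villemonais. General criteria for the study of quasi-stationarity. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{GLNW} A.~Guillin, D.~Lu, B.~Nectoux and L.~Wu. Generalized Langevin and Nos\'e--Hoover processes absorbed at the boundary of a metastable domain. arXiv:2403.17471.

\bibitem{GNW} A.~Guillin, B.~Nectoux and L.~Wu. Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

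\bibitem{HZ} Z.~Hao and X.~Zhang. Harnack estimates for nondivergence kinetic equations. arXiv:2609.15534.

\bibitem{IS} C.~Imbert and L.~Silvestre. The weak Harnack inequality for the Boltzmann equation without cut-off. \emph{J. Eur. Math. Soc.} 22 (2020), 507--592.

\bibitem{KW} K.~Kim and M.~Weidner. Boundary Harnack estimates of optimal order for kinetic Fokker--Planck equations. arXiv:2606.10185.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

\bibitem{LLLP} C.~Le~Bris, T.~Leli\`evre, M.~Luskin and D.~Perez. A mathematical formalization of the parallel replica dynamics. \emph{Monte Carlo Methods Appl.} 18 (2012), 119--146.

\bibitem{LRR} T.~Leli\`evre, M.~Ramil and J.~Reygner. Quasi-stationary distribution for the Langevin process in cylindrical domains, part I: existence, uniqueness and long-time convergence. \emph{Stochastic Process. Appl.} 144 (2022), 173--201.

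\bibitem{LMM} A.~Loher, C.~Mooney, C.~Mouhot, L.~Niebel, L.~Silvestre and Y.~Zhu. An Aleksandrov estimate for kinetic equations with rough coefficients. arXiv:2610.13921.

\bibitem{Ramil} M.~Ramil. Explicit two-sided estimates and exact boundary regularity for the kinetic Fokker--Planck equation. arXiv:2209.02378.

\bibitem{Tough} O.~Tough. $L^\infty$-convergence to a quasi-stationary distribution. arXiv:2210.13581.

\end{thebibliography}
\end{document}
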